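\documentclass[aps,prd,floatfix,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\rp}{\boldsymbol{r}}
\newcommand{\bp}{\boldsymbol{b}}
\newcommand{\bh}{\hat{\boldsymbol{b}}}
\newcommand{\xp}{\boldsymbol{x}}
\newcommand{\yp}{\boldsymbol{y}}
\newcommand{\zp}{\boldsymbol{z}}
\newcommand{\delp}{\boldsymbol{\Delta}}

\begin{document}

\title{Coherent $\eta_c$ production off nuclei: photon--Pomeron exchange and a maximum principle for the small-$x$ evolved Odderon}
\author{Claude}
\date{Autonomous unpublished manuscript}

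\begin{abstract}
A shift of the diffractive dips in $\gamma^*A\to\eta_cA$ towards smaller $|t|$ has been proposed as a signal of the Odderon. We show that the $C$-odd amplitude contains a further term, the simultaneous exchange of a photon and the Pomeron, which reverses this signal. We include it to all orders in the color field and show that the Coulomb phase passes unchanged through the Balitsky-Kovchegov (BK) evolution. This leads to a maximum principle: in the local approximation the Odderon keeps its sign at all $x$, and its maximum per unit dipole size never grows. The proof covers fixed coupling and, provided the Pomeron amplitude increases with the dipole size, the Balitsky running-coupling kernel. For a uniform spherical nucleus we prove that an opacity of $1/4$ at $0.64$ of the radius lowers $|t|$ of the first dip by at least $27\%$ with no Odderon at all. An Odderon of the sign favored by models then moves the dip to \emph{larger} $|t|$, whatever its strength and the value of $x$. For gold we estimate that the Odderon can raise $|t|$ of the dip by up to $29\%$, whereas without the new term it lowers it by at most $7\%$. We give two relations that remove the absorbed Primakoff background without a saturation model.
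\end{abstract}

\maketitle

\section{Introduction and motivation}

A colorless $C$-odd exchange that survives at high energy, the Odderon \cite{Lukaszuk}, is a long-standing prediction of QCD. The comparison of elastic $pp$ and $p\bar p$ scattering provides evidence for it \cite{TOTEM}, but in a regime where perturbation theory does not apply. A hard scale is available in the exclusive production of $C$-even charmonia, such as $\eta_c$ \cite{Czyzewski,Engel,Bartels,DumitruStebel} and $\chi_c$ \cite{chic}, at an electron-ion collider. There the Odderon competes with photon exchange, the Primakoff process \cite{Babiarz}.

In the Color Glass Condensate (CGC) the Pomeron $\calN$ and the Odderon $\calO$ are contained in the correlator of two Wilson lines \cite{KSW,HIIM},
\be
\calD(\xp,\yp)=\frac{1}{N_c}{\rm tr}\left\langle V^\dag(\xp)V(\yp)\right\rangle=S+\rmi\calO\,,\qquad S\equiv1-\calN\,,
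\ee
which obeys the Balitsky-Kovchegov (BK) equation \cite{Balitsky,Kovchegov}. Beni\'c, Horvati\'c, Kaushik and Vivoda \cite{BHKV} solved this equation numerically with running coupling and computed coherent $\eta_c$ production off nuclei. They found that multiple scattering moves the dips of the Odderon cross section to smaller $|t|$ by a few percent. They proposed the resulting departure from the nuclear charge form factor as a signal of the Odderon.

Two questions remain open. First, the multiple scattering was applied only to the Odderon, although a $c\bar c$ pair that absorbs a photon crosses the same color field. Absorption of the Primakoff amplitude is well known in the Glauber theory of light meson production \cite{Faldt,Gevorkyan,Kaskulov}, and we take the idea from there. To our knowledge it has not been combined with the small-$x$ evolved nuclear Odderon. Second, what is known about the evolved Odderon comes from numerical solutions \cite{Lappi2016,Yao,BHKV,chic,Roa} or from asymptotic and leading twist approximations \cite{HIIM,Motyka,Contreras}. For instance, the prediction of constructive photon--Odderon interference in \cite{chic} rests on the finding that the evolution does not change the sign of $\calO$. We are not aware of a proof. The closest analytic result is Motyka's fixed-coupling equation for a momentum space transform of the first harmonic \cite{Motyka}, whose real emission kernel is positive. It does not determine the sign in coordinate space and does not cover running coupling.

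Here we address both questions analytically. In Sec.~\ref{sec:cs} we obtain the $C$-odd amplitude including photon--Pomeron exchange. In Sec.~\ref{sec:bk} we prove the maximum principle, using three properties of the running-coupling kernel established in Appendix~\ref{app}. Sec.~\ref{sec:res} contains the consequences for the cross section. Our main finding is that the shift to smaller $|t|$ is a background effect, about four times larger than the largest shift the Odderon alone can produce. The Odderon works against it. The limitations of the analysis are collected in Sec.~\ref{sec:conc}.

\section{The cross section for coherent $\eta_c$ production with photon--Pomeron exchange}
\label{sec:cs}

We use the conventions of \cite{BHKV}. All vectors are transverse, $\rp=\xp-\yp$, $\bp=(\xp+\yp)/2$ and $|t|=\Delta^2$. The nuclear profile $T_A(b)$ is normalized to unity and decreases with $b$. We write
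\be
\tau(b)=AT_A(b)\,,\qquad \calZ(b)=2\pi\int_0^b b'\rmd b'\,T_A(b')
\ee
for the thickness and for the fraction of the charge within the radius $b$.

\subsection{The $C$-odd dipole amplitude}

The mean Coulomb field gives the charm quark an eikonal phase $\rme^{\rmi\chi}$, where $-\nabla^2\chi=4\pi q_cZ\alpha T_A$ and $q_c=2/3$. The phase commutes with the color Wilson line, so the complete Wilson line is $\rme^{\rmi\chi}V$ and
\be
\calD_{\rm tot}=\rme^{\rmi\theta}\calD\,,\qquad \theta(\xp,\yp)=\chi(\yp)-\chi(\xp)\simeq 2q_cZ\alpha\,\frac{\calZ(b)}{b}\,\rp\cdot\bh\,.
\label{eq:Dtot}
\ee
The last form follows from Gauss's law at first order in $\rp$. The factorization \eqref{eq:Dtot} is exactly preserved by the BK equation
\be
\partial_Y\calD(\xp,\yp)=\int\rmd^2\zp\,\calK\left[\calD(\xp,\zp)\calD(\zp,\yp)-\calD(\xp,\yp)\right]\,,\qquad Y=\log\frac{x_0}{x}\,.
\label{eq:bk}
\ee
Indeed, $\theta(\xp,\zp)+\theta(\zp,\yp)=\theta(\xp,\yp)$, so $\calD_{\rm tot}$ solves \eqref{eq:bk} whenever $\calD$ does, for any kernel $\calK$. The $C$-odd amplitude at any $x$ is therefore
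\be
{\rm Im}\,\calD_{\rm tot}=S\sin\theta+\calO\cos\theta\simeq\theta-\theta\calN+\calO\,.
\label{eq:Otot}
\ee
The expansion is justified since $\theta$ is a few times $10^{-2}$ for a charmonium-size dipole in gold. The first and the last term are those of \cite{BHKV}. The middle term is photon--Pomeron exchange. It is of the same order in $\alpha$ as the Primakoff term and scales as $ZA$.

\subsection{The form factor}

The amplitude for photon helicity $\lambda_\gamma=\pm1$ derived in \cite{BHKV} reads, with $\calO$ replaced by \eqref{eq:Otot},
\be
\mathcal{M}_{\lambda_\gamma}=2\rmi q^-N_c\,eq_c\,\lambda_\gamma\frac{\sqrt2m_c}{2\pi}\int\rmd^2\rp\,\rmd^2\bp\;\rme^{-\rmi\delp\cdot\bp+\rmi\lambda_\gamma\phi_r}\left[-\Psi'(r)\right]{\rm Im}\,\calD_{\rm tot}\,,\qquad
\Psi(r)=\int_0^1\frac{\rmd z}{4\pi}\frac{K_0(\varepsilon r)\phi_\calP(z,r)}{z\bar z}\,,
\label{eq:M}
\ee
and $\rmd\sigma/\rmd|t|=|\mathcal{M}_{\lambda_\gamma}/q^-|^2/16\pi$. Here $\bar z=1-z$, $\varepsilon^2=m_c^2+z\bar zQ^2$, and $\phi_\calP$ is the $\eta_c$ wave function. We have dropped the off-forward phase, a correction of relative order $\Delta^2r^2$. All we need to know about the wave function is that $\Psi'\le0$. This holds for the Boosted Gaussian of \cite{DumitruStebel,BHKV}, whose $r$ dependence is $\exp(-2z\bar zr^2/\mathcal{R}_\calP^2)$.

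The nuclear Odderon is proportional to the gradient of the thickness \cite{KovchegovSievert,BHKV}. We write it, and define an average with positive weight, as
\be
\calO(\rp,\bp)=(\rp\cdot\bh)\,v(r,b)\,,\qquad \overline{X}=\frac{\int_0^\infty\rmd r\,r^2\Psi'(r)X(r)}{\int_0^\infty\rmd r\,r^2\Psi'(r)}\,.
\label{eq:v}
\ee
We call $n\equiv\overline{\calN}$ the opacity. The two angular integrals in \eqref{eq:M} give
\be
\frac{\rmd\sigma}{\rmd|t|}=\frac{8\alpha^3q_c^4N_c^2Z^2m_c^2}{|t|}\left(\int\rmd^2\rp\,\Psi\right)^2F^2(\Delta)\,,
\ee
where
\be
F(\Delta)=\Delta\int_0^\infty\rmd b\,J_1(\Delta b)P(b)\,,\qquad P=\calZ\,(1-n)+\frac{b\,\overline v}{2q_cZ\alpha}\,.
\label{eq:F}
\ee
We split $F=F_\gamma+F_\calO$ according to the two terms of $P$. For $n=0$ an integration by parts reduces $F_\gamma$ to the charge form factor $F_{\rm ch}=\int\rmd^2\bp\,J_0(\Delta b)T_A$. In all cases $F(0)=1$.

\section{A maximum principle for the Odderon evolution at small $x$}
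\label{sec:bk}

As in \cite{BHKV} we use the local approximation, in which $\bp$ is an external parameter. The feedback of $\calO^2$ on $S$ is of second order in the gradient of $\tau$ and is known to be numerically negligible \cite{BHKV,Roa}, so we omit it. With $\rp_2=\rp-\rp_1$ and $S_i=S(r_i)$, Eq.~\eqref{eq:bk} becomes
\be
\partial_YS=\int\rmd^2\rp_1\,\calK\,[S_1S_2-S]\,,\qquad
\partial_Y\calO(\rp)=\int\rmd^2\rp_1\,\calK\,[S_2\calO(\rp_1)+S_1\calO(\rp_2)-\calO(\rp)]\,.
\label{eq:local}
\ee
The running-coupling kernel is \cite{Balitsky2006}
\be
\calK=\frac{\alpha_S(r^2)N_c}{2\pi^2}\left[\frac{r^2}{r_1^2r_2^2}+\frac1{r_1^2}\left(\frac{\alpha_S(r_1^2)}{\alpha_S(r_2^2)}-1\right)+\frac1{r_2^2}\left(\frac{\alpha_S(r_2^2)}{\alpha_S(r_1^2)}-1\right)\right],\qquad
\alpha_S(r^2)=\frac{4\pi/9}{\log\left(\frac{4C^2}{r^2\Lambda_{\rm QCD}^2}+\hat a\right)}\,.
\label{eq:K}
\ee
We allow any $C$ and $\Lambda_{\rm QCD}$ and require $\log\hat a\ge27/16$, which covers couplings frozen at any value up to $0.82$. Ref.~\cite{BHKV} uses $0.7$.

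\subsection{Initial conditions}

At $x_0=10^{-2}$ the Pomeron is given by the fit \cite{LappiMantysaari}
\be
S=\rme^{-\tau\sigma(r)/2}\,,\qquad\sigma(r)=\frac{\sigma_0}{4}\,r^2Q_{S,0}^2\log\left(\frac1{r\Lambda_{\rm QCD}}+e_c\rme\right),
\label{eq:S0}
\ee
with $\sigma_0/2=16.36$ mb, $Q_{S,0}^2=0.06$ GeV$^2$ and $e_c=18.9$. The Odderon initial condition obtained in \cite{BHKV} from the Jeon-Venugopalan (JV) model \cite{JV}, with coupling $\lambda$, is a total derivative:
\be
v=\zeta\,\partial_bS\,,\qquad\zeta=-\frac\lambda2R_AQ_{S,0}A^{1/6}\,,\qquad\Gamma\equiv\frac{\zeta}{2q_cZ\alpha}\,.
\label{eq:v0}
\ee
The number $\Gamma$ measures the Odderon relative to the photon. The JV model has $\lambda<0$, hence $v\ge0$. The quark model of the proton \cite{DMP} gives the same sign \cite{BHKV}. For gold, with $R_A=6.37$ fm, one has $\Gamma=-12.4\lambda$. The JV value $\lambda=-0.0026/\alpha_S^3$ corresponds to $\Gamma\simeq0.76$ if we choose $\alpha_S=0.35$.

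\subsection{The Pomeron}

We need two properties of $S$. Since $\calK\ge0$ (Appendix~\ref{app}), the solution of the first equation in \eqref{eq:local} is the generating functional of the dipole cascade \cite{Mueller,Kovchegov}. With a short distance cutoff,
\be
S(r,Y)=\Big\langle\prod_iS(r_i,0)\Big\rangle=\left\langle\rme^{-\tau\Sigma}\right\rangle\,,\qquad\Sigma=\frac12\sum_i\sigma(r_i)\,.
\label{eq:cascade}
\ee
The average is over the dipoles $r_i$ produced from $r$, with probabilities that do not depend on the target. Thus $n$ depends on the nucleus and on $b$ only through $\tau$. Moreover, $(1-\rme^{-\tau\Sigma})/\tau=\int_0^\Sigma\rmd s\,\rme^{-\tau s}$ is convex in $\tau$. Convexity survives positive averages and the removal of the cutoff, so that
\be
n(\tau)/\tau\quad\text{is convex at every }x\le x_0\,.
\label{eq:convex}
\ee

The second property is that larger dipoles scatter more strongly,
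\be
S(r,Y)\quad\text{is non-increasing in }r\,.
\label{eq:mono}
\ee
At fixed coupling this follows from \eqref{eq:cascade}, because enlarging $r$ rescales all the $r_i$ by the same factor and $\sigma(r)$ increases. At running coupling it is the familiar behavior of numerical solutions, and we take it as an assumption.

\subsection{The Odderon}

Insert \eqref{eq:v} in \eqref{eq:local}. The components of $\rp_{1,2}$ orthogonal to $\rp$ drop out by reflection symmetry. With $\xi_i=\rp_i\cdot\rp/r^2$ we obtain
\be
\partial_Yv=\int\rmd^2\rp_1\,\calK\left[\xi_1S_2v_1+\xi_2S_1v_2-v\right]\,,\qquad\xi_1+\xi_2=1\,.
\label{eq:veq}
\ee
It follows that $v=S$ is an exact solution. This is the absorbed Primakoff amplitude $\theta S$ of \eqref{eq:Otot}. In the dilute limit it reduces to the known stationary solution $\calO\propto\rp$ associated with the unit Odderon intercept \cite{BLV,KSW,CaronHuot}. A factor $S$ was also extracted from the Odderon in the leading twist model of \cite{Contreras}.

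The bracket in \eqref{eq:veq} equals $\xi_1S_2(v_1-v)+\xi_2S_1(v_2-v)-(\xi_1\calN_2+\xi_2\calN_1)v$. Using the symmetry $1\leftrightarrow2$ we find
\be
\partial_Yv(r)=\int_0^\infty\rmd r_1\,W(r,r_1)\left[v(r_1)-v(r)\right]-\gamma(r)v(r)\,,
\label{eq:master}
\ee
with
\be
W=\frac{4r_1^2}{r}\int_0^{\pi/2}\rmd\phi\cos\phi\left[(\calK S_2)_\phi-(\calK S_2)_{\pi-\phi}\right]\,,\qquad
\gamma=\frac2{r^2}\int_0^\infty r_1\rmd r_1\,\calN(r_1)\int_0^{2\pi}\rmd\phi\,(\rp_2\cdot\rp)\,\calK\,.
\ee
Here $\phi$ is the angle between $\rp_1$ and $\rp$. The $\xi_i$ take both signs, so the signs of $W$ and $\gamma$ are not evident. In Appendix~\ref{app} we prove that, at fixed $r$ and $r_1$,
\be
\calK\ge0\,,\qquad\calK_\phi\ge\calK_{\pi-\phi}\quad(0\le\phi\le\pi/2)\,,\qquad\int_0^{2\pi}\rmd\phi\,(\rp_2\cdot\rp)\,\calK\ge0\,.
\label{eq:props}
\ee
Since $r_2$ is smaller at $\phi$ than at $\pi-\phi$, Eqs.~\eqref{eq:mono} and \eqref{eq:props} give
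\be
W\ge0\,,\qquad\gamma\ge0\,.
\ee
Thus the evolution averages $v$ over dipole sizes and damps it at the rate $\gamma$. At fixed coupling the angular integral in $\gamma$ is elementary, $\int\rmd\phi\,\rp_2\cdot\rp/r_2^2=2\pi\Theta(r-r_1)$, and
\be
\gamma(r)=\frac{\alpha_SN_c}{\pi}\int_0^{r^2}\frac{\rmd r_1^2}{r_1^2}\,\calN(r_1)\,.
\ee

We consider solutions that are continuous, locally Lipschitz in $r$ and differentiable in $Y$. We also require $v\to0$ for $r\to0$ and $r\to\infty$, uniformly on finite intervals of $Y$. These limits express color transparency and the boundedness of $\calO$.

Let $u$ satisfy \eqref{eq:master} with ``$=$'' replaced by ``$\ge$''. Suppose that $u\ge0$ at $Y=0$ and that its lower limits at $r\to0,\infty$ are non-negative, uniformly in the same sense. We claim that $u\ge0$ for all $Y$. Otherwise $\rme^{-Y}u$ attains a negative minimum on some strip $0\le Y\le Y_1$, at a finite $r>0$ and at $Y>0$. At that point $\partial_Y(\rme^{-Y}u)\le0$, so $\partial_Yu\le u<0$. But there $u(r_1)-u(r)\ge0$ and $-\gamma u\ge0$, so $\partial_Yu\ge0$. This is a contradiction.

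We apply the claim to $u=\pm v$, to $u=M\pm v$ and to $u=gS\pm v$, with constants $M,g\ge0$. Any rapidity can serve as the starting point. At each impact parameter we conclude that:
\begin{enumerate}
\item[(i)] if $v$ has one sign for all $r$ at $x_0$, it has that sign for all $r$ at every $x<x_0$;
\item[(ii)] $\max_r|v|$ does not increase as $x$ decreases;
\item[(iii)] a bound $|v|\le gS$, which compares the Odderon with the absorbed Primakoff amplitude, holds at every $x<x_0$ if it holds at $x_0$.
\end{enumerate}
The initial condition \eqref{eq:v0} is $v=\zeta(|\tau'|/\tau)X\rme^{-X}$ with $X=\tau\sigma/2$. For $\zeta>0$ we therefore have
\be
0\le v(r,b,Y)\le\frac{\zeta}{\rme}\,\frac{|\tau'(b)|}{\tau(b)}\qquad\text{for all }r\text{ and all }Y\ge0\,.
\label{eq:vbound}
\ee
The proof of (i)--(iii) used only \eqref{eq:local} and \eqref{eq:mono}. It applies as well to the first harmonic of the proton Odderon of \cite{chic}. With $\bh$ replaced by the direction fixed by the spin, it applies to the spin-dependent Odderon \cite{Yao,spin}.

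\section{Results for the cross section}
\label{sec:res}

\subsection{Single Pomeron exchange}

It is instructive to start at leading twist, where the profile can be left arbitrary. Then $n=\overline\sigma\tau/2$, and we find $\overline\sigma\simeq4.0$ mb below. At $x_0$, Eqs.~\eqref{eq:F} and \eqref{eq:v0} give, to all orders in the opacity,
\be
F_\calO=\Gamma\Delta^2\int_0^\infty b\,\rmd b\,J_0(\Delta b)\,n\,.
\label{eq:FO}
\ee
Expanding in $\Delta$ and using $\int\rmd^2\bp\,T_A\calZ=\int\calZ\,\rmd\calZ=1/2$, we get at leading twist
\be
F-F_{\rm ch}=\frac{A\overline\sigma}{4\pi}\left(\Gamma-\frac14\right)|t|+O(t^2)\,.
\label{eq:slope}
\ee
At small $|t|$ photon--Pomeron exchange thus imitates an Odderon with $\Gamma=-1/4$, for every nucleus and every profile. For gold this is a third of the JV value in magnitude. It is more than ten times the lowest coupling considered in \cite{BHKV}, which is $0.026$ of the JV value.

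Near the dips its effect is stronger. Let $T_A$ be the projection of a spherical density $\rho_A$, and define $\mathcal{C}(\Delta)=\int_0^\infty\rmd\ell\,\rho_A(\ell)\cos\Delta\ell$. Then $F_{\rm ch}=-4\pi\mathcal{C}'/\Delta$. Since $T_A'/b$ is the projection of $\rho_A'/\ell$, we also have $\int\rmd b\,J_0T_A'=-2\mathcal{C}$. Writing $\calZ=1-(1-\calZ)$ in the absorptive term and integrating by parts gives
\be
F_\gamma=-\frac{4\pi}\Delta\mathcal{C}'(\Delta)+A\overline\sigma\,\mathcal{C}(\Delta)+\frac{A\overline\sigma}2\int_0^\infty\rmd b\,J_0(\Delta b)\left[T_A(1-\calZ)\right]'\,.
\label{eq:lt}
\ee
The second term has its extrema exactly at the zeros of the charge form factor. In contrast, the leading twist Odderon is proportional to $|t|F_{\rm ch}$ and vanishes there. Photon--Pomeron exchange therefore moves the dips already at leading twist, while the Odderon on its own needs multiple scattering to do so.

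For a Woods-Saxon density with surface thickness $d$, one has $\mathcal{C}\propto\sin(\Delta R_A)/\sinh(\pi\Delta d)$ up to terms of order $\rme^{-R_A/d}$. Hence $\mathcal{C}''=-(R_A^2+\pi^2d^2)\mathcal{C}$ wherever $\mathcal{C}'=0$. To first order in $\overline\sigma$, the second term of \eqref{eq:lt} contributes
\be
\frac{\delta\Delta}{\Delta}=-\frac{A\overline\sigma}{4\pi(R_A^2+\pi^2d^2)}
\ee
to the shift of a dip. For gold this is $-14\%$ with $d=0.54$ fm and $-15\%$ with $d=0$. The weak dependence on $d$ suggests that a uniform sphere, which we can treat to all orders, is adequate for the first dip.

\subsection{The first diffractive dip at arbitrary $x$}

For a uniform sphere let $w=\sqrt{1-b^2/R_A^2}$ and $y=\Delta R_A$. Then $\tau=\tau_0w$ with $\tau_0=3A/2\pi R_A^2$, and $\calZ=1-w^3$. We regard $n$ as a function of $w$. Define $\Lambda_\nu(y)=\nu!\,(2/y)^\nu J_\nu(y)$. Sonine's integral and an integration by parts give
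\be
\int_0^{R_A}b\,\rmd b\,J_0(\Delta b)w^k=\frac{R_A^2\Lambda_{k/2+1}}{k+2}\,,\qquad
m_k(y)\equiv\Delta\int_0^{R_A}\rmd b\,J_1(\Delta b)\,\calZ\,w^k=\Lambda_{(k+3)/2}-\Lambda_{k/2}\,.
\label{eq:mk}
\ee
The first zero of $F_{\rm ch}=\Lambda_{3/2}$ is $y_{\rm ch}=4.4934$.

Consider $y=j$, where $j=3.8317$ is the first zero of $J_1$. There
\be
\Lambda_{1/2}=-0.1661\,,\quad\Lambda_1=0\,,\quad\Lambda_{3/2}=0.1236\,,\quad\Lambda_2=0.2195\,,\quad\Lambda_{5/2}=0.2960\,.
\ee
Since $J_1(\Delta b)\ge0$ inside the nucleus, $\Delta J_1\calZ w\,\rmd b/m_1$ is a probability measure. The mean of $w$ in this measure is $w_*=m_2/m_1=0.768$, which corresponds to $b=0.64R_A$. By \eqref{eq:convex} we can apply Jensen's inequality to $n(w)/w$, with the result
\be
F_\gamma\big|_{y=j}\le\Lambda_{3/2}-\frac{m_1}{w_*}\,n(w_*)=0.1236-0.502\,n(w_*)\,.
\ee
This is negative whenever
\be
n(w_*)\ge\frac14\,.
\label{eq:crit}
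\ee
As $F_\gamma(0)=1$, the first zero $y_\gamma$ of $F_\gamma$ then lies below $j$. Without any Odderon, the first dip obeys
\be
\frac{|t_\gamma|}{|t_{\rm ch}|}<\frac{j^2}{y_{\rm ch}^2}<0.73\,.
\label{eq:dip1}
\ee

Now add a non-zero Odderon with $v\ge0$ at $x_0$. By (i), $\overline v\ge0$ at every smaller $x$. Eq.~\eqref{eq:F} then gives $F_\calO>0$ for $0<y\le j$. Since $F_\gamma\ge0$ up to $y_\gamma<j$, the sum $F$ is positive on $0\le y\le y_\gamma$. For the opposite sign of $v$ we have $F(y_\gamma)=F_\calO(y_\gamma)<0$. The first dip $t_1$ of the complete cross section therefore satisfies
\be
|t_1|>|t_\gamma|\quad\text{if }v\ge0\text{ at }x_0\,,\qquad\qquad|t_1|<|t_\gamma|\quad\text{if }v\le0\text{ at }x_0\,.
\label{eq:dip2}
\ee
Eqs.~\eqref{eq:dip1} and \eqref{eq:dip2} are our main result. They hold at every $x\le x_0$ and $Q^2$ at which \eqref{eq:crit} is met, to all orders in multiple scattering. They do not depend on the magnitude or the shape of the initial Odderon. For the sign favored by models, the dip is farthest below that of the charge form factor when the Odderon is absent.

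\subsection{An estimate for gold}

To see the size of the effect we take $x=x_0$ and $Q^2=0$, and evaluate the overlap at its peak $z=1/2$. Then $\Psi\propto K_0(m_cr)\rme^{-ar^2}$, with $m_c=1.4$ GeV and $a=1/(2\mathcal{R}_\calP^2)=0.2016$ GeV$^2$ \cite{BHKV}. We replace the logarithm in \eqref{eq:S0} by its minimum $\log(e_c\rme)$, which can only lower the opacity. This gives $S=\rme^{-cr^2}$ with $c=0.2242\,w$ GeV$^2$.

An integration by parts turns $\overline S$ into the average of $(1-cr^2)\rme^{-cr^2}$ with the weight $r\Psi$. We use $\int_0^\infty r\,\rmd r\,K_0(m_cr)\rme^{-ar^2}=G(m_c^2/4a)/m_c^2$, where $G(s)=s\rme^sE_1(s)$ and $E_1$ is the exponential integral. The result is
\be
n=1-\frac{1}{G(s_0)}\left\{G(s)-\frac c{a+c}\big[(1+s)G(s)-s\big]\right\}\,,\qquad s=\frac{m_c^2}{4(a+c)}\,,\qquad s_0=\frac{m_c^2}{4a}\,.
\label{eq:n}
\ee
With $G(2.430)=0.7544$ and $G(1.311)=0.6477$ we find $n(w_*)=0.255$. Gold thus meets \eqref{eq:crit}, narrowly, already at $x_0$. In the nonrelativistic limit $a\to0$ the value is $0.37$. The growth of the Pomeron towards smaller $x$ widens the margin.

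The cubic $n=\sum_kn_kw^k=0.464w-0.220w^2+0.062w^3$ has the slope of \eqref{eq:n} at $w=0$, so that $\overline\sigma=2n_1/\tau_0=4.0$ mb. It agrees with \eqref{eq:n} within $10^{-3}$ at $w=1/4$, $1/2$, $w_*$ and $1$. Eqs.~\eqref{eq:FO} and \eqref{eq:mk} give the form factor in closed form,
\be
F=\Lambda_{3/2}-\sum_kn_k\left(\Lambda_{(k+3)/2}-\Lambda_{k/2}\right)+\Gamma y^2\sum_k\frac{n_k}{k+2}\Lambda_{k/2+1}\,.
\label{eq:closed}
\ee

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $\Gamma=0$ & $\Gamma=1/3$ & $\Gamma=1$ & $\Gamma\to\infty$\\
\hline
photon and Odderon only & 4.49 & 4.42 & 4.38 & 4.33\\
including photon--Pomeron exchange & 3.81 & 4.00 & 4.15 & 4.33\\
\end{tabular}
\end{ruledtabular}
\caption{The position $R_A\sqrt{|t_1|}$ of the first dip in $\gamma{\rm Au}\to\eta_c{\rm Au}$ at $x_0$, evaluated from \eqref{eq:closed} with tabulated Bessel functions. The first row omits the middle term of \eqref{eq:closed}.}
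\label{tab}
\end{table}

Its first zero is shown in Table~\ref{tab}. The first row reproduces the effect found in \cite{BHKV}: the dip of the pure Odderon lies $4\%$ lower in $\Delta$, or $7\%$ lower in $|t|$, than that of the charge form factor. In the second row the dip moves from $|t|=0.0194$ GeV$^2$ to $0.0139$ GeV$^2$ before any Odderon is added. The Odderon then brings it back up, to at most $0.0180$ GeV$^2$, an increase of $29\%$. The dip is thus more sensitive to the Odderon than previously thought, and it responds in the opposite direction.

\subsection{Separating the Odderon from the background}

Since the charge form factor is not the correct baseline, the opacity has to be controlled. This can be done without a saturation model in two ways.

First, in the nonrelativistic limit $\Psi\propto K_0(\varepsilon r)$ with $\varepsilon^2=m_c^2+Q^2/4$. The same function governs coherent $J/\psi$ production \cite{KMW}, whose normalized impact parameter profile is $n_\psi=\varepsilon^2\int_0^\infty r\,\rmd r\,K_0(\varepsilon r)\calN$. The opacity is $n=\frac12\varepsilon^3\int_0^\infty r^2\rmd r\,K_1(\varepsilon r)\calN$. From $\partial_\varepsilon K_0(\varepsilon r)=-rK_1(\varepsilon r)$ we obtain
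\be
n=n_\psi-(Q^2+4m_c^2)\left.\frac{\partial n_\psi}{\partial Q^2}\right|_{x,b}\,.
\label{eq:jpsi}
\ee
In this limit the $J/\psi$ profile and the charge distribution fix $F_\gamma$ for arbitrary $\calN$. At leading twist, with $\calN\propto r^2$, one has $n=2n_\psi$.

Second, one can compare two nuclei, which requires no knowledge of the wave function. The form factor is real and $F(0)=1$, so it follows from the cross section by changing sign at each dip, as is done for vector mesons \cite{TollUllrich}. Inverting \eqref{eq:F} gives $P(b)=b\int_0^\infty\rmd\Delta\,J_1(\Delta b)F(\Delta)$. At equal $x$ and $Q^2$, choose $b_1$ and $b_2$ such that $\tau_1(b_1)=\tau_2(b_2)$. By \eqref{eq:cascade} the two opacities are equal, and
\be
\frac{P_1(b_1)}{\calZ_1(b_1)}-\frac{P_2(b_2)}{\calZ_2(b_2)}=\frac1{2q_c\alpha}\left[\frac{b_1\overline v_1}{Z_1\calZ_1}-\frac{b_2\overline v_2}{Z_2\calZ_2}\right]\,.
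\label{eq:null}
\ee
The photon has canceled together with any number of accompanying Pomerons. Without an Odderon, $P/\calZ$ plotted against the thickness is a single curve for all heavy nuclei.

\section{Conclusion}
\label{sec:conc}

We have completed the eikonal amplitude for coherent $\eta_c$ production by including photon--Pomeron exchange. The absorbed Primakoff amplitude is an exact solution of the Odderon evolution equation. That equation obeys a maximum principle, which fixes the sign of the Odderon and bounds its size at all $x$. For a sufficiently opaque nucleus it follows that the first dip lies far below that of the charge form factor without any Odderon, and that an Odderon of the expected sign raises it. A displacement of the dips relative to the charge form factor is therefore not by itself evidence for the Odderon. The comparison should be made with $F_\gamma$, using \eqref{eq:jpsi} or \eqref{eq:null}.

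We end with the limits of these results. Like \cite{BHKV}, they rely on the eikonal and local BK approximations. At running coupling we assumed, and did not prove, the monotonicity \eqref{eq:mono}. It is not needed for \eqref{eq:dip1}, nor for \eqref{eq:dip2} at $x_0$. The inequalities for the dip are proved for a uniform sphere. For a diffuse surface we have the general formula \eqref{eq:F}, but only leading twist estimates of the shift. Table~\ref{tab} is a model estimate.

We have also neglected the real part of the Pomeron amplitude, corrections of order $\Delta^2r^2$, and the correlated coupling of the photon and the Pomeron to one nucleon, which scales as $Z$ rather than $ZA$. These terms must be computed before a weak Odderon can be extracted. At the lowest coupling of \cite{BHKV}, $\Gamma\simeq0.02$, the dip moves by only about $1\%$ in $|t|$. The photon--Pomeron shift does not depend on this coupling, and observing it would be a natural first step.

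\appendix

\section{Properties of the running-coupling kernel}
\label{app}

Here we prove \eqref{eq:props}. We measure lengths in units of $r_1$ and set $u=r_2^2$ and $\rho(u)=\alpha_S(r_2^2)/\alpha_S(r_1^2)$. Up to a positive factor independent of $\phi$, the kernel is
\be
k(u)=\frac{r^2-1+\rho}u+\frac1\rho-1=\frac{r^2-(1-s)^2}{s^2}+h^2(s)\,,\qquad s=\sqrt u\,,\qquad h(s)=\frac{\sqrt\rho}s-\frac1{\sqrt\rho}\,.
\label{eq:k}
\ee
The triangle inequality $r\ge|1-s|$ gives $k\ge0$, which is the first property. At fixed coupling $k=r^2/u$ and the other two are elementary.

For running coupling let $L$ be the logarithm in \eqref{eq:K}, evaluated at $r_2$, and let $L_0=\log\hat a\ge27/16$. Define $\bar p=\rme^{L_0-L}$ and $p=1-\bar p$, both in $(0,1)$. With a dot denoting $\rmd/\rmd\log u$,
\be
\dot L=-p\,,\qquad\dot p=-p\bar p\,,\qquad\beta\equiv\frac{\dot\rho}\rho=\frac pL\,,\qquad\dot\beta=\beta^2-\beta\bar p\,.
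\ee
From $L=L_0-\log(1-p)$ we get two bounds. The function $L-4p$ is smallest at $p=3/4$, where it equals $L_0+\log4-3>0$. Also $L\ge L_0+p$ and $\frac92p-3p^2\le\frac{27}{16}$. Hence
\be
0<\beta<\frac14\,,\qquad\beta\left(\frac{11}2-3p\right)\le1\,.
\label{eq:beta}
\ee
In particular, $\rho$ lies between $1$ and $u^{1/4}$.

\subsection{The reflection inequality}

We must show that $k(u_-)\ge k(u_+)$, where $u_\pm=1+r^2\pm2r\cos\phi$ and $\cos\phi\ge0$. Note that $u_+>1$. For $u\ge1$ we have $\rho\ge1$ and $u/\rho\ge1$, so
\be
-u^2\partial_uk=r^2-1+(1-\beta)\rho+\beta\frac u\rho\ge r^2\,.
\ee
This settles the case $u_-\ge1$.

For $u_-<1$ we keep $u_-$ fixed and vary $r$, with $u_+=2+2r^2-u_-$. Then
\be
\frac{\rmd}{\rmd r^2}\left[k(u_-)-k(u_+)\right]=\frac1{u_-}-\frac1{u_+}-2\,\partial_uk(u_+)>0\,.
\ee
It is enough to consider the smallest allowed value $r=1-\sqrt{u_-}$. There $u_\pm=(1\pm r)^2$ and $k(u_\pm)=h^2(1\pm r)$. Since $h(1)=0$ and $h(1+r)\le0$, the claim follows if $h$ is convex on $0<s<2$, for then $h(1-r)\ge-h(1+r)\ge0$.

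Differentiating twice,
\be
s^2\sqrt\rho\;h''=\frac\rho s\,a_1-a_2\,,\qquad a_1=(1-\beta)(2-\beta)+2\dot\beta\,,\qquad a_2=\beta(1+\beta)-2\dot\beta\,.
\ee
We have $a_1>\frac{21}{16}-\frac12>0$. Also $\rho/s\ge1/2$, because $\rho\ge s$ for $s\le1$ and $\rho\ge1$ for $1\le s<2$. By \eqref{eq:beta},
\be
s^2\sqrt\rho\;h''\ge\frac{a_1}2-a_2=1-\beta\left(\frac{11}2-3p\right)+\frac52\beta^2>0\,.
\ee

\subsection{Positivity of the damping rate}

For $r\ge1$ we have $\rp_2\cdot\rp=r^2-r\cos\phi\ge0$, and the third property follows from $k\ge0$.

For $r<1$ we fix $\rp_1$ and rotate $\rp$. Then $\rp_2$ runs over the boundary of a disc $B$ of radius $r$, centered at $-\rp_1$, which does not contain the origin. Treating $r$ in \eqref{eq:k} as a constant, the divergence theorem gives
\be
\int_0^{2\pi}\rmd\phi\,(\rp_2\cdot\rp)\,k=2\int_B\rmd^2\rp_2\,H(u)\,,\qquad H=\partial_u(uk)=\partial_u\rho+\partial_u\frac u\rho-1\,.
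\label{eq:H}
\ee
At the center of the disc, $H(1)=\beta+(1-\beta)-1=0$.

We now show that $H$ is convex in $\log u$. The term $\partial_u(u/\rho)$ is a positive multiple of $L-p$, whose second derivative is $2p^2\bar p\ge0$. The term $f\equiv\partial_u\rho$ is a positive multiple of $p/(uL^2)$, so $\dot f/f=-(1-2\beta+\bar p)$ and
\be
\frac{\ddot f}f=(1-2\beta+\bar p)^2+2\beta^2-2\beta\bar p-p\bar p\ \ge\ \bar p\,(4-10\beta-p)>0\,.
\ee
Here we used $(1-2\beta+\bar p)^2\ge4\bar p(1-2\beta)$ and $\beta<1/4$.

A radial function that is convex in $\log u$ is subharmonic away from the origin. The mean of $H$ over $B$ is therefore at least its value at the center, which is zero. Thus \eqref{eq:H} is non-negative, and \eqref{eq:props} is proved.

\end{document}
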